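# Random permutations in proximal coordinate descent: fast for Lasso and SDCA, polynomially slow in general

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Sun recently proved that randomly permuted coordinate descent matches the complexity of with-replacement sampling on smooth, unconstrained, strongly convex problems. We settle the corresponding question for composite problems. If the smooth part is quadratic, the complexities match for every separable convex term. This covers the Lasso and the SVM dual, and gives permuted stochastic dual coordinate ascent (SDCA-Perm) the rates known since 2013 for with-replacement sampling. If the smooth part is not quadratic, the statement is false. We give a nonnegatively constrained problem with coordinate condition number 2 on which random permutations need Ω(n^{1/5}) epochs, while with-replacement sampling needs O(1).

## 1. The problem and previous results

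We minimize
$$F(x)=f(x)+h(x),\qquad h(x)=\sum_{i=1}^n h_i(x_i),$$
over n Euclidean blocks. The function f is convex and continuously differentiable, and each $h_i$ is proper, closed and convex. The set $X^*$ of minimizers is nonempty, and $F^*$ is the minimum. Write
$$B(x,y)=f(x)-f(y)-\langle\nabla f(y),x-y\rangle .$$

We assume that f is $L_i$-smooth in block i, and rescale the blocks so that $L_i=1$. Thus $B(x+d,x)\le\frac12\|d\|^2$ whenever d is supported on one block. The update of block i is
$$x_i\leftarrow \operatorname{prox}_{h_i}\big(x_i-\nabla_i f(x)\big).$$

An *epoch* consists of n updates. **RCD** samples blocks uniformly with replacement. **RPCD** follows a fresh uniformly random permutation in each epoch. Let $x^k$ be the RPCD iterate after k epochs, with $F(x^0)<\infty$, and put $\Delta_k=\mathbb E F(x^k)-F^*$.

We say that F has *condition number* $\kappa\ge1$ if
$$\operatorname{dist}(x,X^*)^2\le 2\kappa\,(F(x)-F^*)\quad\text{whenever }F(x)\le F(x^0).\tag{1}$$
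This holds if F is $1/\kappa$-strongly convex. Let L be the global smoothness constant of f. Convexity gives $L\le n$.

**With replacement.** RCD reaches relative error ε in $O(\kappa\log(1/\varepsilon))$ epochs, and has a dimension-free $O(1/k)$ rate without (1). These guarantees go back to Nesterov [1] and Richtárik–Takáč [2]. Shalev-Shwartz and Zhang [3] proved the corresponding duality-gap bounds for SDCA. They also proposed SDCA-Perm, which their analysis does not cover. The dual solver of LIBLINEAR [4] uses the same random-permutation order.

**Random permutations with h = 0.** After work on quadratics [5, 6, 7], Li and Sun [8] proved the tight bound $\Theta(\kappa\log(1/\varepsilon))$ for smooth strongly convex functions.

**Random permutations with h ≠ 0.** To my knowledge, the best previous worst-case bounds are those valid for every order. For quadratic f and the small step size 1/L, they match proximal gradient descent up to a factor $\log^2 n$ [9, 10]. In the strongly convex case this is $O(\kappa L\log^2 n\,\log(1/\varepsilon))$ epochs, up to $n\log^2 n$ times the RCD bound. Instance-dependent cyclic bounds for SVM duals appear in [11, 12]. No argument valid for every order can match RCD, since the cyclic order can be about $n^2$ times slower [13].

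## 2. New results

Write $\ln_+ s=\max\{0,\ln s\}$.

**Theorem 1 (quadratic f, arbitrary separable h).** Let f be a convex quadratic.

(a) Under (1),
$$\Delta_k\le\frac32\Big(1-\frac1{12\kappa+132}\Big)^k\Delta_0 .$$

(b) Suppose instead that $\operatorname{dist}(x,X^*)\le R$ whenever $F(x)\le F(x^0)$. For every integer $k_0\ge138\ln_+(\Delta_0/R^2)$ and every $j\ge0$,
$$\Delta_{k_0+j}\le \frac{340R^2}{138+j}.$$

The order of (a) cannot be improved, even for h = 0 [8, Theorem 3.4]. Section 5 derives the duality-gap bounds for SDCA-Perm.

**Theorem 2 (failure for general f).** Let m be a positive multiple of 20 and let $n=2m^5$. There is a ½-strongly convex, coordinatewise 1-smooth $f:\mathbb R^n\to\mathbb R$ with the following property. Let h be the indicator of $\{x\ge0\}$, and run RPCD from 0 with any step size $\eta\in(0,1]$. With probability at least $1-e^{-m^3/2}$, every iterate x of the first m/20 epochs satisfies
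$$F(x)-F^*\ge\tfrac35\,(F(0)-F^*).$$

So the Li–Sun theorem does not extend to composite problems. The last theorem shows that a polynomial slowdown requires a Hessian that varies widely. Let $\alpha\ge1$ be such that, for some $H\succeq0$ and all x, y,
$$\tfrac1{2\alpha}\|x-y\|_H^2\le B(x,y)\le\tfrac12\|x-y\|_H^2 ,\qquad \|v\|_H^2:=\langle v,Hv\rangle.$$
Put $\alpha=\infty$ if there is no such H.

**Theorem 3 (general f).** Under (1), with $\Lambda=\min\{L,\;3\alpha\log_2(n+1)\}$,
$$\Delta_{k+1}\le\Big(1-\frac1{16\kappa(1+\Lambda)}\Big)\Delta_k .$$

**Method and credit.** Our analysis resembles that of Garg, Berahas and Dereziński [14]. They analyze the inner loop of an SVRG-type method [15] in the Hessian norm. They bound the sampling error by the Hessian distance from the iterate to the epoch's *snapshot*, and then control the excursions of the iterates in that norm. Our α plays the role of their Hessian approximation factor.

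RPCD has a hidden snapshot: when a block is visited, it still holds its value from the start of the epoch. The main new step is that, for quadratic f, the distance to the snapshot contracts from one epoch to the next, up to the progress made (Lemma 7).

We also use a leave-one-out coupling of the kind used for shuffled SGD [16, 17], and a sampling martingale of Serfling's type [18]. Everything needed from these ideas is proved below.

## 3. An epoch seen from its snapshot

In this section f need not be quadratic. Fix the starting point x of an epoch. Let $i_0,\dots,i_{n-1}$ be the permutation, and let $y_0=x,\ y_1,\dots,y_n=x^+$ be the iterates. Put $g_t=\nabla f(y_t)$ and $D=F(x)-F(x^+)$. For a vector v, let $v^{(i)}$ be v with all blocks except block i set to zero.

Define
$$\varphi_i(p)=\max_{d=d^{(i)}}\Big\{-\langle p,d\rangle-\tfrac12\|d\|^2-h(x+d)+h(x)\Big\},$$
and let $d_i(p)$ be the maximizer. Its i-th block is $\operatorname{prox}_{h_i}(x_i-p_i)-x_i$. Put
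$$\Phi_x(p)=\sum_i\varphi_i(p)=\max_z\Big\{\langle p,x-z\rangle+h(x)-h(z)-\tfrac12\|z-x\|^2\Big\}.$$

Block $i_t$ is unchanged before its visit, so $y_{t+1}=y_t+d_{i_t}(g_t)$. Write $\delta_t=\varphi_{i_t}(g_t)$ and $e_t=\mathbb E\delta_t$.

**Lemma 4.**

(a) $\varphi_i(p)\ge\frac12\|d_i(p)\|^2$, and $\varphi_i(q)\le2\varphi_i(p)+\|(q-p)^{(i)}\|^2$.

(b) For $z\in\operatorname{dom}h$ and $\theta\in(0,1]$,
$$\varphi_i(p)\ge\theta\big[\langle p_i,x_i-z_i\rangle+h_i(x_i)-h_i(z_i)\big]-\tfrac{\theta^2}2\|z_i-x_i\|^2 .$$

(c) $F(y_{t+1})\le F(y_t)-\delta_t$. Hence $D\ge\sum_s\delta_s\ge\frac12\|y_t-x\|^2$ for all $t\le n$.

(d) For every point w, $B(y_{t+1},w)\le B(y_t,w)+\varphi_{i_t}(\nabla f(w))$.

(e) $\mathbb E\varphi_{i_s}(g_t)=e_t$ for $t\le s<n$, and $\mathbb E B(y_s,y_t)\le(s-t)e_t$ for $t<s\le n$.

*Proof.* (a) By strong concavity, the maximand at d is at most $\varphi_i(p)-\frac12\|d-d_i(p)\|^2$. Taking d = 0 gives the first claim. Put $r=(q-p)^{(i)}$. Subtracting $\langle r,d\rangle$ and maximizing over d gives
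$$\varphi_i(q)\le\varphi_i(p)-\langle r,d_i(p)\rangle+\tfrac12\|r\|^2\le2\varphi_i(p)+\|r\|^2.$$

(b) Take $d=\theta(z-x)^{(i)}$ and use convexity of $h_i$. This is the usual interpolation step of [2, 3].

(c) The first claim follows from block smoothness. The second follows from (a), since steps in different blocks are orthogonal.

(d) Let $d=y_{t+1}-y_t$. Then $h(y_{t+1})-h(y_t)=h(x+d)-h(x)$. By (c) and (a),
$$\begin{aligned}B(y_{t+1},w)-B(y_t,w)&=f(y_{t+1})-f(y_t)-\langle\nabla f(w),d\rangle\\&\le-\tfrac12\|d\|^2-h(x+d)+h(x)-\langle\nabla f(w),d\rangle\\&\le\varphi_{i_t}(\nabla f(w)).\end{aligned}$$

(e) Given $i_0,\dots,i_{t-1}$, the vector $g_t$ is fixed, and $i_s$ has the same law as $i_t$. This proves the first claim. For the second, sum (d) with $w=y_t$. ∎

We will also use the identity
$$\langle\nabla f(y),x-z\rangle=f(x)-f(z)-B(x,y)+B(z,y).\tag{2}$$

For comparison, one RCD step from x decreases F by at least $\Phi_x(\nabla f(x))/n$ in expectation. By (1), (2) and Lemma 4(b) with $\theta=1/(2\kappa)$, this is at least $(F(x)-F^*)/(4\kappa n)$. On the instance of Theorem 2, RCD therefore has expected relative error at most $e^{-k/8}$ after k epochs.

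**Lemma 5 (changing the snapshot).** For every point w,
$$\Phi_{x^+}(\nabla f(w))\le2\Phi_x(\nabla f(w))+B(x,w)-B(x^+,w).$$

*Proof.* Let $p=\nabla f(w)$ and $z\in\operatorname{dom}h$. Lemma 4(b) with θ = ½, summed over i, gives
$$\begin{aligned}\langle p,x-z\rangle+h(x)-h(z)&\le2\Phi_x(p)+\tfrac14\|z-x\|^2\\&\le2\Phi_x(p)+\tfrac12\|z-x^+\|^2+D,\end{aligned}$$
where the second line uses $\frac12\|x^+-x\|^2\le D$. By (2),
$$\langle p,x^+-x\rangle+h(x^+)-h(x)=-D+B(x,w)-B(x^+,w).$$
Add the two displays, subtract $\frac12\|z-x^+\|^2$, and maximize over z. ∎

## 4. Proof of Theorem 1

Now $B(x,y)=\frac12\|x-y\|_H^2$, where H is the Hessian of f. Block smoothness says that $\|d\|_H\le\|d\|$ for d supported on one block. By Cauchy–Schwarz, this implies
$$\|(Hr)^{(i)}\|\le\|r\|_H\quad\text{for all } r.\tag{3}$$

Lemma 4(e) controls $\varphi_i(g_t)$ on the unvisited blocks. We first extend this control to all blocks.

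**Lemma 6.** $\displaystyle\frac1n\sum_{t=0}^{n-1}\mathbb E\,\Phi_x(g_t)\le3\,\mathbb E D$.

*Proof.* The map $y\mapsto y+d_i(\nabla f(y))$ is nonexpansive in $\|\cdot\|_H$. Indeed, put $r=y-y'$ and $q=d_i(\nabla f(y))-d_i(\nabla f(y'))$. Firm nonexpansiveness of the proximal map gives $\langle Hr,q\rangle\le-\|q\|^2$. Hence
$$\|r+q\|_H^2\le\|r\|_H^2-2\|q\|^2+\|q\|^2\le\|r\|_H^2 .$$

Fix $s<t$. Let y′ be the result of the updates $i_0,\dots,i_{t-1}$ with $i_s$ omitted. By nonexpansiveness,
$$\|y_t-y'\|_H^2\le\|y_{s+1}-y_s\|_H^2\le2\delta_s.$$
Lemma 4(a) and (3) then give
$$\varphi_{i_s}(g_t)\le2\varphi_{i_s}(\nabla f(y'))+2\delta_s .$$

Moving the entry in position s to position t−1 preserves the uniform law on permutations. For the new permutation, y′ is iterate number t−1 and $i_s$ is the next block. So $\mathbb E\varphi_{i_s}(\nabla f(y'))=e_{t-1}$. Together with Lemma 4(e), this yields
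$$\mathbb E\Phi_x(g_t)\le(n-t)e_t+2t\,e_{t-1}+2\sum_{s<t}e_s ,$$
where the middle term is absent for t = 0.

Sum over t. The coefficient of $e_s$ is at most $(n-s)+2(s+1)+2(n-1-s)\le3n$. Finally, $\sum_se_s\le\mathbb ED$ by Lemma 4(c). ∎

Let $y^k_t$ denote the iterates of the epoch that starts at $x^k$. Define
$$D_k=\Delta_k-\Delta_{k+1},\qquad M_k=\frac1n\sum_{t=0}^{n-1}\mathbb E\,B(x^k,y^k_t).$$

**Lemma 7 (the distance to the snapshot contracts).** We have $M_0\le4\Delta_0$ and
$$M_{k+1}\le\tfrac34M_k+\tfrac{33}4D_k .$$

*Proof.* For $x^*\in X^*$ we have $-\nabla f(x^*)\in\partial h(x^*)$, so
$$B(y,x^*)\le F(y)-F^*.\tag{4}$$
Since F never increases along the iterates, $B(x^0,y^0_t)\le2B(x^0,x^*)+2B(y^0_t,x^*)\le4\Delta_0$.

For the recursion, let $w=y^k_\tau$, where τ is uniform on $\{0,\dots,n-1\}$ and independent of all permutations. Lemma 4(e) gives
$$a:=\mathbb E B(x^{k+1},w)\le D_k.$$
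Lemmas 5 and 6 give
$$b:=\mathbb E\,\Phi_{x^{k+1}}(\nabla f(w))\le6D_k+M_k-a .$$

Now apply Lemma 4(d) in the *next* epoch, with the same w. That epoch's permutation is independent of $(x^{k+1},w)$, so each step adds at most b/n in expectation:
$$\mathbb EB(y^{k+1}_t,w)\le a+\tfrac tn\, b.$$
Since $b\ge0$, the average of the right side over t is at most $a+b/2$.

Because B is half a squared seminorm, $B(x^{k+1},y)\le\frac32B(y,w)+3B(x^{k+1},w)$. Therefore
$$M_{k+1}\le\tfrac32\big(a+\tfrac b2\big)+3a\le\tfrac34M_k+\tfrac92D_k+\tfrac{15}4a\le\tfrac34M_k+\tfrac{33}4D_k .\qquad∎$$

**The main inequality.** Let $z_{k,t}\in\operatorname{dom}h$ be any points, possibly depending on the iterates. Define
$$\Gamma_k=\frac1n\sum_{t=0}^{n-1}\mathbb E\big[F(x^k)-F(z_{k,t})+B(z_{k,t},y^k_t)\big],\qquad r_k=\frac1n\sum_{t=0}^{n-1}\mathbb E\|z_{k,t}-x^k\|^2 .$$

Fix $T\ge1$. Lemma 4(b) with θ = 1/T, together with (2), gives the pointwise bound
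$$F(x)-F(z)+B(z,y)-\frac{\|z-x\|^2}{2T}\le T\,\Phi_x(\nabla f(y))+B(x,y).$$
Averaging and applying Lemma 6, we get $\Gamma_k-r_k/(2T)\le3TD_k+M_k$.

Lemma 7 can be rewritten as $2M_k\le8(M_k-M_{k+1})+66D_k$. Adding the two inequalities gives
$$(3T+66)(\Delta_k-\Delta_{k+1})+8(M_k-M_{k+1})\ \ge\ \Gamma_k+M_k-\frac{r_k}{2T}.\tag{5}$$

For Theorem 1, take $z_{k,t}$ to be the minimizer nearest to $x^k$. Then $\Gamma_k\ge\Delta_k$.

**Proof of (a).** By (1), $r_k\le2\kappa\Delta_k$. Take $T=2\kappa$, $c=6\kappa+66$ and $V_k=c\Delta_k+8M_k$. Then (5) gives
$$V_k-V_{k+1}\ge\tfrac12\Delta_k+M_k\ge \frac{V_k}{2c}.$$
Since $c\Delta_k\le V_k$ and $V_0\le(c+32)\Delta_0\le\frac32c\Delta_0$, the claim follows. ∎

**Proof of (b).** We use only that $\Gamma_k\ge\Delta_k$ and $r_k\le R^2$ for all k. Put
$$T_k=1+\tfrac16\max\{0,k-k_0\},\qquad c_k=3T_k+66,\qquad V_k=c_k\Delta_k+8M_k .$$
Then $c_{k+1}-c_k\le\frac12$ and $c_k\le69T_k$. Using (5) with $T=T_k$, and $\Delta_{k+1}\le\Delta_k$,
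$$V_{k+1}\le V_k-\tfrac12\Delta_k-M_k+\frac{R^2}{2T_k}\le V_k-\frac{V_k-69R^2}{2c_k}.$$

We have $V_0\le101\Delta_0$, and $c_k=69$ for $k\le k_0$. So for all $k\ge k_0$,
$$V_k\le69R^2+101e^{-k_0/138}\Delta_0\le170R^2 .$$
Dividing by $c_{k_0+j}=69+j/2$ proves (b). ∎

For later use, sum (5) over j consecutive epochs with the fixed value $T=1+j/6$:
$$\sum_{k=k_0+j}^{k_0+2j-1}\Gamma_k\le V_{k_0+j}+\frac{jR^2}{2T}\le173R^2.\tag{6}$$

## 5. SDCA-Perm

We use the setting of [3]. Let $0<\|a_i\|\le1$, and let $\ell_i\ge0$ be convex with $\ell_i(0)\le1$. The primal and dual objectives are
$$P(w)=\frac1n\sum_i\ell_i(\langle a_i,w\rangle)+\frac\lambda2\|w\|^2,\qquad Q(x)=-\frac1n\sum_i\ell_i^*(-x_i)-\frac\lambda2\|w(x)\|^2,$$
where $w(x)=\frac1{\lambda n}\sum_ix_ia_i$. SDCA-Perm starts at 0 and maximizes Q exactly along each coordinate, in a fresh random order every epoch.

**Corollary 8.** SDCA-Perm attains $\mathbb E[P(w(x))-Q(x)]\le\varepsilon<1$ within the following numbers of coordinate updates.

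(a) For $1/\gamma$-smooth losses, at the last iterate:
$$O\Big(\big(n+\tfrac1{\lambda\gamma}\big)\log\frac{2+1/(\lambda\gamma)}\varepsilon\Big).$$

(b) For G-Lipschitz losses such as the hinge loss, at a tail average of the iterates:
$$O\Big(n+n\ln_+\frac{\lambda n}{G^2}+\frac{G^2}{\lambda\varepsilon}\Big).$$

Up to absolute constants, these are at most the with-replacement bounds of [3, Theorems 2 and 1].

*Proof.* SDCA-Perm is RPCD with $L_i=\|a_i\|^2$, applied to
$$F(x)=-\lambda n^2Q(x)=\tfrac12\Big\|\sum_ix_ia_i\Big\|^2+\lambda n\sum_i\ell_i^*(-x_i).$$
Since $L_i\le1$, rescaled distances are at most Euclidean ones. Also $\Delta_0\le\lambda n^2$, because $Q(0)\ge0$ and $Q^*\le P(0)\le1$.

(a) F is $\lambda n\gamma$-strongly convex, so (1) holds with $\kappa=\max\{1,1/(\lambda n\gamma)\}$. The primal minimizer is $w^*=w(x^*)$, and (4) reads $\frac\lambda2\|w(x)-w^*\|^2\le Q^*-Q(x)$. As P is $(\lambda+1/\gamma)$-smooth, the duality gap is at most $(2+\frac1{\lambda\gamma})(Q^*-Q(x))$. Apply Theorem 1(a).

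(b) For $y=y^k_t$, choose $z=z_{k,t}$ with $-z_i\in\partial\ell_i(\langle a_i,w(y)\rangle)$. The Fenchel–Young equality gives $F(z)-B(z,y)=-\lambda n^2P(w(y))$. Therefore
$$\Gamma_k=\lambda n^2\cdot\frac1n\sum_t\mathbb E\big[P(w(y^k_t))-Q(x^k)\big],$$
which is at least $\Delta_k$ by weak duality. Since $\operatorname{dom}\ell_i^*\subseteq[-G,G]$, we have $r_k\le R^2:=4nG^2$. So (6) applies with $k_0=\lceil138\ln_+(\lambda n/(4G^2))\rceil$.

We have $Q(y^k_t)\ge Q(x^k)$, and the duality gap is convex. Hence the average of the $y^k_t$ over the epochs in (6) has expected gap at most $692G^2/(\lambda nj)$. Take $j=\lceil692G^2/(\lambda n\varepsilon)\rceil$. ∎

## 6. Proof of Theorem 2

In each epoch, a little progress triggers a new group of auxiliary coordinates. These grow until they block further progress, and they cannot be lowered before the next epoch.

**The instance.** Put K = m/20. Split the coordinates into a set S of size $m^5$ and sets $A_0,\dots,A_{K-1}$ of size $20m^4$ each. Define
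$$u=\frac1{m^4}\sum_{j\in S}x_j,\qquad v_k=\frac1{2m^2}\sum_{j\in A_k}x_j .$$
Let ρ be the convex function with $\rho(0)=0$ and $\rho'(s)=\min\{1,\max\{0,s\}\}$. Set
$$f(x)=\tfrac14\|x\|^2-m^4u+\sum_{k=0}^{K-1}\Big[m^4\rho(u+v_k-m)+2m^3\rho\big(u-5k-\tfrac{v_k}m\big)\Big].$$

This function is ½-strongly convex. Its partial derivatives are
$$\partial_jf=\tfrac12x_j-1+\sum_k\Big[\rho'(u+v_k-m)+\tfrac2m\rho'\big(u-5k-\tfrac{v_k}m\big)\Big]\qquad(j\in S),$$
$$\partial_jf=\tfrac12x_j+\tfrac{m^2}2\rho'(u+v_k-m)-\rho'\big(u-5k-\tfrac{v_k}m\big)\qquad(j\in A_k).$$
Their Lipschitz constants in $x_j$ are at most $\frac12+K(m^{-4}+2m^{-5})$ and $\frac34+\frac1{2m^3}$, respectively. Both are below 1.

The update is $x_j\leftarrow\max\{0,x_j-\eta\,\partial_jf\}$. The formulas give three facts.

1. An update in S raises u by at most $\eta/m^4$. It does not raise u if $u+v_k\ge m+1$ for some k.
2. A zero coordinate of $A_k$ stays zero if it is updated while $u\le5k$.
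3. If a zero coordinate of $A_k$ is updated while $u\ge5k+2$ and $u+v_k\le m$, then $v_k$ rises by $\eta/(2m^2)$. Indeed, $v_k\le m$ in this case, so $\partial_jf=-1$.

**A good event.** Number the epochs from 0. Restrict the permutation of epoch k to $S\cup A_k$, and call any $m^4/2$ consecutive entries a *window*. Let $\mathcal E$ be the event that, for every $k<K$, every window of epoch k contains at least $5m^3/2$ elements of $A_k$.

The count in a fixed window is hypergeometric with mean $10m^4/(m+20)\ge5m^3$. The Chernoff bound holds for sampling without replacement [19], so the window fails with probability at most $e^{-5m^3/8}$. There are at most $Kn=m^6/10$ windows. Hence $\Pr(\mathcal E)\ge1-e^{-m^3/2}$.

**Claim.** On $\mathcal E$, for every $k\le K$, all iterates up to $x^k$ satisfy $u\le5k$.

*Proof.* This holds for k = 0. Assume it for some $k<K$, and consider epoch k. By fact 2, all coordinates of $A_k$ are zero at its start. Each is visited only once, so each is zero when visited, and $v_k$ is nondecreasing throughout the epoch.

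If u never exceeds 5k+3 in this epoch, we are done. Otherwise, let $t_2$ be the first time with $u>5k+3$, and let $t_1$ be the last earlier time with $u<5k+2$. Consider the updates made from the iterates $y_t$ with $t_1<t<t_2$. All of them see $u\in[5k+2,5k+3]$.

By fact 1, more than $m^4/\eta-1$ of these updates are in S. Since $\lfloor s\rfloor\ge s/2$ for $s\ge1$, the number of disjoint windows among them is at least
$$\Big\lfloor\frac2\eta-\frac2{m^4}\Big\rfloor\ge\frac1\eta-\frac1{m^4}>\frac4{5\eta}.$$
So more than $2m^3/\eta$ of the updates are in $A_k$.

If one of these sees $u+v_k>m$, then $v_k>m-5k-3$ at that moment. If none does, fact 3 shows that together they raise $v_k$ above m. In both cases, $v_k\ge m-5k-3$ from time $t_2$ to the end of the epoch.

From time $t_2$ on, fact 1 therefore prevents u from rising whenever $u\ge5k+4$. Thus $u\le5k+4+m^{-4}\le5(k+1)$ throughout the epoch. ∎

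**Conclusion.** On $\mathcal E$, every iterate of the first K epochs has $u\le m/4$, and hence $F\ge-m^5/4$. We have $F(0)=0$. At the indicator vector of S we have $u=m$ and all $v_k=0$, so
$$F^*\le\tfrac14m^5-m^5+2Km^4=-\tfrac{13}{20}m^5 .$$
The relative error is therefore at least $1-\frac5{13}>\frac35$. ∎

## 7. Proof of Theorem 3

We return to a single epoch, with the notation of Section 3.

**Step 1: the distance to the snapshot.** We show that
$$\mathbb EB(x,y_t)\le\Lambda\,\mathbb ED\qquad(0\le t<n).\tag{7}$$
Lemma 4(c) gives $B(x,y_t)\le\frac L2\|y_t-x\|^2\le LD$.

For the bound involving α, let $J=\lfloor\log_2(t+2)\rfloor$. For $0\le j<J$, let $s_j$ minimize $e_s$ over $I_j=\{2^j-1,\dots,2^{j+1}-2\}$, and put $s_J=t$. Then $s_0=0$ and $0\le s_{j+1}-s_j\le3\cdot2^j$. Since $|I_j|=2^j$, Lemma 4(e) gives
$$\mathbb EB(y_{s_{j+1}},y_{s_j})\le3\sum_{s\in I_j}e_s.$$
The triangle inequality for $\|\cdot\|_H$ and Cauchy–Schwarz now give
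$$\mathbb EB(x,y_t)\le\alpha J\sum_{j<J}\mathbb EB(y_{s_{j+1}},y_{s_j})\le3\alpha J\,\mathbb ED .$$
This proves (7).

**Step 2: the unvisited blocks as a mini-batch.** For a fixed vector v, put
$$N_t=\frac n{n-t}\sum_{s\ge t}v^{(i_s)},\qquad Z_t=x+N_t-v .$$
We show that
$$\mathbb EB(Z_t,x)\le\tfrac12\|v\|^2\qquad\big(t\le\tfrac{n-1}2\big).\tag{8}$$

Let $s<t$, $q=n-s$ and $Z'=Z_s+N_s/(q-1)$. Then $Z_{s+1}=Z'-\frac q{q-1}N_s^{(i_s)}$. Writing $\mathbb E_s$ for expectation given the first s indices, we have $\mathbb E_sZ_{s+1}=Z_s$. Block smoothness at Z′, followed by convexity, gives
$$\mathbb E_sf(Z_{s+1})\le f(Z')+\langle\nabla f(Z'),Z_s-Z'\rangle+\frac{q\|N_s\|^2}{2(q-1)^2}\le f(Z_s)+\frac{q\|N_s\|^2}{2(q-1)^2}.$$
Since $\mathbb E\|N_s\|^2=\frac nq\|v\|^2$ and $\mathbb EZ_t=Z_0=x$,
$$\mathbb EB(Z_t,x)\le\frac{n\|v\|^2}2\sum_{j=n-t}^{n-1}\frac1{j^2}\le\frac{n\|v\|^2}2\Big(\frac1{n-t-\frac12}-\frac1{n-\frac12}\Big)\le\frac{\|v\|^2}2 .$$

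**Step 3: the snapshot gradient as a control variate.** Let z be the minimizer nearest to x. Put $\theta=1/(4\kappa)$ and $v=\theta(z-x)$, and let $t\le(n-1)/2$.

Sum Lemma 4(b) with $p=g_t$ over the unvisited blocks, multiply by $n/(n-t)$, and take expectations. By Lemma 4(e),
$$ne_t\ge-\mathbb E\langle g_t,N_t\rangle+\theta\big(h(x)-h(z)\big)-\tfrac12\|v\|^2 .$$
Because $\mathbb EN_t=v$ and $g_0$ is deterministic,
$$\mathbb E\langle g_t,N_t\rangle=\mathbb E\langle g_t,v\rangle+\mathbb E\langle g_t-g_0,Z_t-x\rangle .$$
By (2), $-\langle g_t,v\rangle\ge\theta\,[f(x)-f(z)-B(x,y_t)]$. Also,
$$\langle g_t-g_0,Z_t-x\rangle=B(Z_t,x)+B(x,y_t)-B(Z_t,y_t)\le B(Z_t,x)+B(x,y_t).$$
Combining these with (7), (8) and (1),
$$ne_t+2\Lambda\,\mathbb ED\ge\theta\,(F(x)-F^*)-\theta^2\|z-x\|^2\ge\frac{F(x)-F^*}{8\kappa}.$$

There are at least n/2 admissible values of t, so one of them has $ne_t\le2\,\mathbb ED$. Hence $\mathbb ED\ge(F(x)-F^*)/(16\kappa(1+\Lambda))$. ∎

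## 8. What is not settled

Theorem 1 matches RCD up to absolute constants, which are not optimized. It does not show that RPCD is strictly faster. For general composite problems with constant κ and constant accuracy, Theorems 2 and 3 place the worst-case number of epochs between $\Omega(n^{1/5})$ and $O(n)$. The exact exponent remains open.
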